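\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,a4wide}
\newcommand{\np}{n_+}
\newcommand{\nm}{n_-}
\newcommand{\eps}{\epsilon}
\newcommand{\Nb}{\bar N}
\newcommand{\Gc}{\Gamma_c}
\newcommand{\G}{{\cal G}}
\newcommand{\LQ}{\Lambda_{\rm QCD}}
\newcommand{\dm}{\frac{d\mu^2}{\mu^2}}

\begin{document}

\begin{center}
{\Large\bf Factorization of the soft-collinear scale\\[2mm]
in deep inelastic scattering at large $x$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We separate all four scales of deep inelastic scattering near the endpoint for a physical target, a photon of virtuality $P^2\gg\LQ^2$. The $P^2$ derivative of its structure function factorizes to all orders into hard, jet, collinear and soft-collinear functions, without endpoint divergences. We calculate the soft-collinear function at one loop and resum the logarithms of all scale ratios at next-to-next-to-leading logarithmic (NNLL) accuracy. The soft-collinear scale $P^2(1-x)$ survives in the result and determines where perturbation theory ends.
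\end{abstract}

\section{Introduction}

Our subject is the separation of scales in deep inelastic scattering (DIS) when the invariant mass $W$ of the final state is much smaller than the momentum transfer $Q$. For a target with mass scale $P$, loop diagrams involve four scales,
\begin{equation}\label{scales}
Q^2,\qquad W^2\approx Q^2(1-x),\qquad P^2,\qquad P^2W^2/Q^2 .
\end{equation}
Pecjak \cite{Pecjak} found the last of these, the soft-collinear scale, using soft-collinear effective theory (SCET) \cite{SCET,BHN}, and argued that it spoils factorization for $1-x\sim\LQ/Q$. Becher, Neubert and Pecjak \cite{BNP} then showed that it is contained in the ordinary parton distribution, so that the standard formula \cite{Sterman,KM} holds. That formula leaves the two low scales unseparated. A complete separation was sketched in \cite{Pecjak} for an imaginary version of QCD with a perturbative collinear scale, but it was not carried out. Recently Beneke, Schnubel and Szafron \cite{BSS} factorized the parton distribution in the power-suppressed off-diagonal channel. Their formula needs endpoint subtractions and was resummed at leading logarithmic accuracy.

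Here we carry out the complete separation in real QCD and take it to NNLL accuracy. The target is a virtual photon, which is colorless and has an adjustable mass scale. We consider
\begin{equation}\label{defG}
\G=-P^2\frac{\partial}{\partial P^2}F_2^\gamma(W^2,Q^2,P^2)
\end{equation}
at fixed $W^2$ and $Q^2$, and show that it has the form
\begin{equation}\label{schematic}
\G\;\propto\; C_V^2(Q^2)\;J(W^2)\otimes S(P^2W^2/Q^2)\otimes\frac{\partial}{\partial\ln P^2}\big[D(P^2)D(P^2)\big].
\end{equation}
Each factor depends on one scale and all convolutions converge. The precise statement is (\ref{fact}), and its NNLL solution is (\ref{NNLL})--(\ref{dR}). We also recover $F_2^\gamma$ itself, with the leading logarithms of the integration constant summed. The all-order derivation is an SCET mode analysis of the same kind as \cite{BNP}, and we test it against known two- and three-loop results. We make no new claim for a nucleon target, whose collinear scale is non-perturbative.

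Section \ref{sec:regions} identifies the momentum regions and Section \ref{sec:SCET} derives the factorization formula. The low-energy functions are given at one loop in Section \ref{sec:oneloop}. Section \ref{sec:resum} contains the resummation and its checks. In Section \ref{sec:sc} we return to $F_2^\gamma$ and to the role of the soft-collinear scale. Earlier work is discussed in Section \ref{sec:comparison}, and Section \ref{sec:conclusions} concludes.

\section{Power counting and momentum regions}\label{sec:regions}

We consider $\gamma^*(q)\gamma^*(p)\to X$ with $q^2=-Q^2$, $p^2=-P^2$ and $W^2=(p+q)^2$, for massless quarks and at lowest order in QED. There are two small parameters,
\begin{equation}
z=\frac{W^2}{Q^2},\qquad \rho=\frac{P^2}{Q^2},\qquad 1-x=\frac{z+\rho}{1+z+\rho}.
\end{equation}
We work at leading power in both and assume no ordering between them. The counting of \cite{Pecjak} is $z\sim\lambda^2$, $\rho\sim\lambda^4$, for which $z\approx1-x$. In the Breit frame, with $\np\nm=2$, the components $(\np k,k_\perp,\nm k)$ scale as follows:
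\begin{center}
\begin{tabular}{lll}
hard & $Q(1,1,1)$ & $k^2\sim Q^2$\\
anti-hard-collinear & $Q(z,\sqrt z,1)$ & $k^2\sim W^2$\\
collinear & $Q(1,\sqrt\rho,\rho)$ & $k^2\sim P^2$\\
soft-collinear & $Q(z,\sqrt{z\rho},\rho)$ & $k^2\sim zP^2$
\end{tabular}
\end{center}
The target is collinear and the final-state jet is anti-hard-collinear.

The mechanism is visible at lowest order. Let $k$ be the momentum of the parton emitted at the target vertex, and let $u=\nm k/Q$. The exchanged quark has virtuality $Q^2(u+\rho)$, and the leading-power limit of the box graph \cite{UW} is
\begin{equation}\label{Born}
F_2^\gamma=F_0\int_0^1du\,\frac{u(1-u)}{(u+\rho)^2}\simeq F_0\left(\ln\frac1\rho-2\right),\qquad F_0=\frac{\alpha N_c}{\pi}\sum_qe_q^4 .
\end{equation}
We expand this by regions \cite{regions}. In $d=4-2\eps$ dimensions the integrand acquires the factor $(\mu^2e^{\gamma_E}/k_\perp^2)^\eps/\Gamma(1-\eps)$, with $k_\perp^2=u(1-u)W^2$. The regions $u\sim1$ and $u\sim\rho$ give
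\begin{equation}\label{Bornregions}
I_{\overline{hc}}=-\frac1\eps-\ln\frac{\mu^2}{W^2}-1,\qquad
I_{sc}=\frac1\eps+\ln\frac{\mu^2}{zP^2}-1 ,
\end{equation}
whose sum reproduces (\ref{Born}). The familiar $\ln(Q^2/P^2)$ is thus the logarithm of the ratio of the jet and soft-collinear scales.

The poles in (\ref{Bornregions}) are endpoint divergences of the $u$ integral. Divergences of this type are the main obstacle to resummation in processes with soft quarks \cite{thrust,BSS}. However, $I_{\overline{hc}}$ does not depend on $P^2$. The derivative (\ref{defG}) removes it and makes the soft-collinear integral finite. We now show that this persists to all orders.

We will use the Laplace transform $F_N=\int_0^\infty dz\,e^{-Nz}F_2^\gamma$, and likewise $\G_N$. For $\rho\ll z$ these are the Mellin moments at large $N$. Our notation is
\begin{equation}
a=\frac{\alpha_s}{4\pi},\quad \Nb=Ne^{\gamma_E},\quad L_N=\ln\Nb,\quad L=\ln\frac{Q^2}{P^2},\quad H_\sigma=\psi(1+\sigma)+\gamma_E .
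\end{equation}

\section{Matching onto SCET}\label{sec:SCET}

\subsection{Hard matching}

Every final-state parton has $\np k\lesssim zQ$, so collinear fields are purely virtual. The regions of the amplitude fall into two classes.

In the first class the target photon attaches to the hard subgraph. This subgraph is Taylor expanded in $\rho$, and there is no collinear subgraph. The jet is a color singlet, so its soft-collinear Wilson lines cancel. At leading power the contribution is independent of $P^2$. It generalizes $I_{\overline{hc}}$ and drops out of $\G$.

In the second class the target attaches to a collinear subgraph. Each additional collinear building block at the hard vertex costs a factor $\sqrt\rho$, so only one appears. It carries color, and the colorless target must therefore emit a soft-collinear quark or field strength. This costs at least a factor $\sqrt z$. If the building block is a gluon, a second factor $\sqrt z$ arises at the hard vertex, because the two-gluon current vanishes by charge conjugation. The leading term therefore has a collinear quark and the usual current \cite{BNP},
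\begin{equation}\label{current}
\bar\psi\gamma^\mu\psi\to C_V(Q^2,\mu)\,\bar\chi^{(0)}_{\overline{hc}}\,S^\dagger_{\overline{sc}}\,\gamma_\perp^\mu\,\chi_c+{\rm h.c.}
\end{equation}
Here $S_{\overline{sc}}$ is the soft-collinear Wilson line along $\np$ that decouples the jet.

The two terms in (\ref{current}) leave a soft-collinear antiquark and a soft-collinear quark, respectively. They interfere neither with each other nor with the first class, since the soft-collinear states carry different quark numbers. Charge conjugation makes their contributions equal.

\subsection{Collinear matching}

Next we integrate out the collinear fields. Compared with collinear momenta, the components $\np k$, $k_\perp$ and $\nm k$ of a soft-collinear momentum are of order $z$, $\sqrt z$ and 1. Soft-collinear fields are therefore evaluated on the light ray along $\nm$, and only $\nm A_{sc}$ is unsuppressed. Gauge invariance collects this component into a Wilson line.

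Flavor conservation requires one soft-collinear quark field, and each further quark field or field strength costs a factor $\sqrt z$. Of the two light-cone projections of the quark field, $\slashed n_-q_{sc}$ is larger by $1/\sqrt z$. Chirality and angular momentum about the collision axis then leave one operator, which couples to a transverse photon:
\begin{equation}\label{collmatch}
i\int d^4y\,e^{-ipy}\,{\rm T}\{\chi_c(0),\bar\psi\slashed\varepsilon_\perp\psi(y)\}
\to\np p\int_0^\infty dt\,D(t,P^2,\mu)\,\frac{\slashed n_-}{2}\slashed\varepsilon_\perp\,[0,y_t]\,q_{sc}(y_t).
\end{equation}
The point $y_t=it(\np p)\nm$ is imaginary, so an outgoing momentum $k$ is weighted with $e^{-t\omega}$, where $\omega=\np p\,\nm k$. The momentum-space coefficient is
\begin{equation}
K(\omega,P^2,\mu)=\int_0^\infty dt\,e^{-t\omega}D(t,P^2,\mu)=\frac{1}{\omega+P^2}+{\cal O}(a).
\end{equation}

Boost to the frame in which all components of $k$ are of order $\sqrt zP$. The target is then a hard-collinear photon, and (\ref{collmatch}) is the matching relation of $B\to\gamma^*\ell\nu$ \cite{Bgamma,Wang}. Hence $K$ is the off-shell jet function of that decay. The hard coefficient and soft operator in that decay do not involve $P^2$. It follows that $K$ obeys the same evolution equation for every $P^2$ as for a real photon.

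\subsection{Factorization formula}

Inserting (\ref{collmatch}) in (\ref{current}) leaves the operator $O(t)=S^\dagger_{\overline{sc}}(0)[0,y_t]q_{sc}(y_t)$. We define the soft-collinear function by
\begin{equation}\label{Sdef}
S(t,t',N,\mu)=\frac{4\pi^2N\np p}{N_c}\sum_Xe^{-N\np k_X/\np p}\,\langle0|\bar O(t')|X\rangle\,\slashed n_-\,\langle X|O(t)|0\rangle .
\end{equation}
At tree level $S=\int d\omega\,\omega\,e^{-T\omega}=1/T^2$, where $T=t+t'$.

The jet has momentum $p_J$, and $W^2=p_J^2+Q\,\np k_X$ up to relative corrections of order $z$ and $\rho$. The convolution with the jet function therefore becomes a product in Laplace space. Squaring the amplitude and normalizing to (\ref{Born}) gives
\begin{equation}\label{fact}
\boxed{\;\G_N=\frac{F_0}{N}\,C_V^2(Q^2,\mu)\,\tilde j\Big(\frac{Q^2}{\Nb},\mu\Big)\,G_N,\qquad
G_N=-\int_0^\infty\! dt\,dt'\,S(t,t',N,\mu)\,\frac{\partial\,[D(t)D(t')]}{\partial\ln P^2}\;}
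\end{equation}
Here $\tilde j$ is the Laplace-transformed quark jet function of \cite{BNP}. From three loops on, a photon can couple to a closed quark loop. Then $C_V$ and $D$ depend on flavor and belong inside the sum in $F_0$.

The integrals in (\ref{fact}) converge order by order. The collinear graphs depend only on the invariants $P^2$ and $\omega+P^2$, and are analytic when both are positive. Thus $D$ falls as $e^{-P^2t}$ at large $t$, up to powers and logarithms. At small $t$ it tends to the real-photon function, with corrections of order $P^2t$ times logarithms. By boost invariance, $T^2S$ depends only on $\mu^2Nt$ and $\mu^2Nt'$. This dependence is logarithmic at the endpoints, since $O(t)$ cannot mix with an operator of lower dimension. Without the derivative the integral would diverge as $\int dT/T$ at $T=0$. The derivative supplies one power of $T$ and removes the divergence.

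\section{The low-energy functions at one loop}\label{sec:oneloop}

\subsection{Collinear function}

We take $K$ from Eq.~(45) of \cite{Wang}. With $L_P=\ln(\mu^2/P^2)$ and $\ell=\ln(1+\omega/P^2)$, it reads
\begin{equation}\label{K1}
K=\frac{1}{\omega+P^2}\left\{1+aC_F\left[(L_P-\ell)^2-1-\zeta_2+\frac{P^2}{\omega}\,\ell\,(2L_P-\ell+3)\right]\right\}.
\end{equation}
It is convenient to use the Mellin transform
\begin{equation}
\Psi(\sigma)=e^{2\gamma_E\sigma}\Gamma(1+\sigma)\int_0^\infty dt\,t^{\sigma-1}D(t)
=e^{2\gamma_E\sigma}\frac{\Gamma(1+\sigma)}{\Gamma(1-\sigma)}\int_0^\infty d\omega\,\omega^{-\sigma}K(\omega).
\end{equation}
All terms of (\ref{K1}) follow by differentiating
\begin{equation}
\int_0^\infty d\omega\,\frac{\omega^{-\sigma}e^{-\delta\ell}}{\omega+P^2}=P^{-2\sigma}\,\frac{\Gamma(1-\sigma)\Gamma(\sigma+\delta)}{\Gamma(1+\delta)}
\end{equation}
with respect to $\delta$, with $\sigma\to\sigma+1$ for the last term. The result is
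\begin{gather}
\Psi=\Big\{1+aC_F\big[(\partial_\sigma+\ln\mu^2)^2+g(\sigma)-1-3\zeta_2\big]\Big\}\Psi_0,\label{Psi1}\\
\Psi_0=e^{2\gamma_E\sigma}\Gamma(\sigma)\Gamma(1+\sigma)P^{-2\sigma},\qquad
g(\sigma)=-2H_\sigma^2+\frac{2H_\sigma}{\sigma}+3H_\sigma .\nonumber
\end{gather}

\subsection{Soft-collinear function}

The exponential in (\ref{Sdef}) is a translation along $\np$. After the sum over states, the two semi-infinite Wilson lines combine into a finite segment, as in \cite{KM}. So $S$ is a quark propagator whose ends are joined by three light-like segments.

We use coordinates in which the squared distance is $r^2=XY+r_\perp^2$. The path is
\begin{equation}
r_1=(0,-t)\;\to\;(0,0)\;\to\;(b,0)\;\to\;r_2=(b,t'),\qquad b=4N .
\end{equation}
The diagonals $bt$, $bt'$ and $bT$ are all space-like, so Euclidean Feynman rules apply. Let $\Delta=\Gamma(1-\eps)(r^2)^{\eps-1}/(4\pi^{2-\eps})$ be the scalar propagator. The projected tree graph is $-\partial_{Y_1}\Delta(r_{12})$, which in the normalization (\ref{Sdef}) is
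\begin{equation}
S_0=\Gamma(2-\eps)\,(\mu^2\Nb)^\eps\,T^{\eps-2}.
\end{equation}
We give the Feynman-gauge graphs relative to $S_0$, in terms of
\begin{equation}
\kappa(s)=aC_F\,\Gamma(1-\eps)\,(\mu^2\Nb s)^\eps,\qquad v=t/T,\qquad\bar v=1-v .
\end{equation}

Exchange between the two parallel segments vanishes. The two cusps and the quark self-energy are elementary:
\begin{equation}\label{Scusp}
\delta_{\rm cusp}=-\frac{2}{\eps^2}\,[\kappa(t)+\kappa(t')],\qquad\delta_{\rm self}=-\frac{\kappa(T)}{\eps}.
\end{equation}
A gluon running from the quark line to a point $r_3$ on the path gives $g_s^2C_F\int dr_3^\mu\,\slashed\partial_1\gamma_\mu\slashed\partial_2V$. Here $V$ is the integral of three scalar propagators over their common point,
\begin{equation}
V=\frac{\Gamma(1-2\eps)}{64\pi^{4-2\eps}}\int[d\alpha]\,(\alpha_1\alpha_2\alpha_3)^{-\eps}\,U^{2\eps-1},\qquad U=\sum_{i<j}\alpha_i\alpha_jr_{ij}^2,
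\end{equation}
and $[d\alpha]=d^3\alpha\,\delta(1-\sum\alpha_i)$. The projection turns the Dirac structure into $2\partial_{Y_1}\partial_{Y_2}$ on the outer segments and into $-\frac12\partial_{1\perp}\!\cdot\partial_{2\perp}$ on the middle one.

On the first segment $r_{13}^2=0$, so $U$ is proportional to $\alpha_2$. We set $\alpha_3=(1-\alpha_2)y$. The $\alpha_2$ integral is then $\int d\alpha_2\,\alpha_2^{\eps-1}=1/\eps$, and integration along the segment leaves
\begin{align}
\delta_1&=\frac{2\kappa(T)\,\Gamma(2-2\eps)}{\eps\,\Gamma(1-\eps)\Gamma(2-\eps)}\int_0^1dy\,y^{-1-\eps}(1-y)^{1-\eps}\left[(1-yv)^{2\eps-2}-1\right]\nonumber\\
&=-\frac{2}{\eps^2}\,[\kappa(t')-\kappa(T)] .\label{Send}
\end{align}
The last step uses ${}_2F_1(2-2\eps,-\eps;2-2\eps;v)=\bar v^{\,\eps}$. The third segment gives $\delta_3$, which is $\delta_1$ with $t\leftrightarrow t'$.

The middle segment is finite. There $U=\alpha_1\alpha_2bT+\alpha_1\alpha_3Xt+\alpha_2\alpha_3(b-X)t'$ is linear in $X$, so
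\begin{align}
\delta_2&=2aC_F\,bT^2\int_0^bdX\int[d\alpha]\,\frac{\alpha_1\alpha_2}{U^2}
=2aC_F\int\frac{[d\alpha]}{(\alpha_1+\alpha_3\bar v)(\alpha_2+\alpha_3v)}\nonumber\\
&=-2aC_F\left[\frac{\ln\bar v}{v}+\frac{\ln v}{\bar v}\right].\label{Smid}
\end{align}

The counterterm is fixed in advance by those of $C_V$, $\tilde j$ and $K$. It is a Lange--Neubert kernel in position space \cite{LN}:
\begin{equation}\label{ZS}
aC_F\left\{\frac{2}{\eps^2}+\frac{2\ln(\mu^2\Nb te^{\gamma_E})+\frac12}{\eps}+\frac2\eps\int_0^1\frac{y\,dy}{1-y}\left[1-\frac{S_0(yt,t')}{S_0(t,t')}\right]\right\}+(t\leftrightarrow t').
\end{equation}
Expanding in powers of $v$ and summing the series, the integral equals
\begin{equation}
\ln\bar v+\eps\left[{\rm Li}_2(v)+\frac12\ln^2\bar v+\frac{\ln\bar v}{v}+1\right]+{\cal O}(\eps^2).
\end{equation}
All poles cancel in the sum of (\ref{Scusp}), $\delta_1$, $\delta_2$, $\delta_3$ and (\ref{ZS}), which is a first test of (\ref{fact}). Using ${\rm Li}_2(v)+{\rm Li}_2(\bar v)=\zeta_2-\ln v\ln\bar v$, we obtain
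\begin{equation}\label{S1}
S=\frac{1}{T^2}\Big[1+aC_F\big(-2{\cal L}^2-{\cal L}+l^2+l+4\big)\Big],\qquad
{\cal L}=\ln\frac{\mu^2\Nb e^{\gamma_E}tt'}{T},\quad l=\ln(v\bar v).
\end{equation}
Since $t,t'\sim1/P^2$, the logarithm ${\cal L}$ is small at the soft-collinear scale.

\section{Resummation}\label{sec:resum}

\subsection{Evolution equations}

The natural scales of the four functions are
\begin{equation}
\mu_h^2=Q^2,\qquad\mu_j^2=Q^2/\Nb,\qquad\mu_c^2=P^2,\qquad\mu_s^2=P^2/\Nb ,
\end{equation}
and we write $a_i=a(\mu_i)$. They are identified with these values after the derivative in (\ref{fact}) is taken. We evolve the first three functions to $\mu_s$. The hard and jet functions obey \cite{BNP}
\begin{equation}\label{RGHJ}
\frac{d\ln C_V^2}{d\ln\mu^2}=\Gc\ln\frac{Q^2}{\mu^2}+\gamma^V,\qquad
\frac{d\ln\tilde j}{d\ln\mu^2}=-\Gc\ln\frac{Q^2}{\Nb\mu^2}-\gamma^J .
\end{equation}
Here $\Gc=4C_Fa+\Gamma_1a^2+\dots$ is the cusp anomalous dimension, with $\Gamma_1=4C_F[(\frac{67}9-2\zeta_2)C_A-\frac{10}9n_f]$. Also $\gamma^V=-6C_Fa+\dots$ and $\gamma^J=-3C_Fa+\dots$, and the higher coefficients are listed in \cite{BNP}.

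The two-loop equation for $k(\omega)=\omega K(\omega)$ is given by Eqs.~(12), (45) and (50) of \cite{LiuN}, which build on \cite{BJM}:
\begin{equation}\label{RGK}
\frac{dk(\omega)}{d\ln\mu}=-\Big[\Gc\ln\frac{\omega}{\mu^2}+\gamma^W\Big]k(\omega)-\int_0^\infty dy\,\Big[\Gc\,\Gamma(1,y)+4C_Fa^2\,\frac{\theta(1-y)\,h(y)}{1-y}\Big]k(y\omega).
\end{equation}
The local term is $\gamma^W=\gamma_1^Wa^2$, with
\begin{equation}
\gamma_1^W=-C_FC_A\Big(\frac{808}{27}-\frac{22}{3}\zeta_2-28\zeta_3\Big)+C_Fn_f\Big(\frac{112}{27}-\frac43\zeta_2\Big).
\end{equation}
We need only the moments of the two kernels, Eqs.~(16) and (53) of \cite{LiuN}:
\begin{equation}
\int_0^\infty dy\,\Gamma(1,y)\,y^\sigma=-H_\sigma-H_{-\sigma},\qquad
\int_0^1dy\,\frac{h(y)\,y^\sigma}{1-y}=C_F\,g'(\sigma)-\beta_0\psi'(1+\sigma).
\end{equation}
The function $g$ here is the one in (\ref{Psi1}). This suggests the definition $\hat\Psi=e^{-aC_Fg(\sigma)}\Psi$, which removes $g$ from the initial condition. In Mellin space $\ln\omega\to-\partial_\sigma$, and the gamma functions in $\Psi$ absorb the one-loop kernel. The $g'$ terms cancel, and (\ref{RGK}) becomes
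\begin{equation}
\frac{d\hat\Psi}{d\ln\mu^2}=\Big[\frac{\Gc}{2}(\partial_\sigma+\ln\mu^2)-\frac{\gamma^W}{2}+\beta_0C_Fa^2\chi(\sigma)\Big]\hat\Psi,\qquad\chi=g+2\psi'(1+\sigma).
\end{equation}
Define $\eta_\mu=\int_{\mu_s^2}^{\mu^2}\Gc\,d\ln\mu'^2$ and $\eta=\eta_{\mu_c}$. The method of characteristics gives
\begin{equation}\label{solPsi}
\hat\Psi(\sigma,\mu_s)=\hat\Psi\Big(\sigma-\frac\eta2,\mu_c\Big)\exp\left\{-\int_{\mu_s^2}^{\mu_c^2}\dm\Big[\frac{\Gc}{2}\ln\mu^2-\frac{\gamma^W}{2}+\beta_0C_Fa^2\chi\Big(\sigma-\frac{\eta_\mu}{2}\Big)\Big]\right\}.
\end{equation}

\subsection{The convolution}

We generate the logarithms in (\ref{S1}) from $e^{\delta{\cal L}+\delta'l}/T^2$, and use the Mellin--Barnes representation of the resulting power of $t+t'$. At $\mu=\mu_s$ the integral in (\ref{fact}) becomes
\begin{gather}
2\,(P^2e^{-\gamma_E})^\delta\int\frac{dw}{2\pi i}\,{\cal W}(w)\,\dot\Psi\Big(\frac\delta2+w\Big)\Psi\Big(\frac\delta2-w\Big),\label{MB}\\
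{\cal W}=\frac{\Gamma(1+\frac\delta2+\delta'+w)\,\Gamma(1+\frac\delta2+\delta'-w)}{\Gamma(2+\delta+2\delta')\,\Gamma(1+\frac\delta2+w)\,\Gamma(1+\frac\delta2-w)} .\nonumber
\end{gather}
Here $\dot\Psi=-\partial\Psi/\partial\ln P^2$. Since $\dot\Psi_0=\sigma\Psi_0$ has no pole at $\sigma=0$, the contour can be taken along ${\rm Re}\,w=-\frac12$. It stays clear of all poles after the shift in (\ref{solPsi}), provided that $0\le\eta<1$.

At lowest order we need $2\dot\Psi_0(w-\frac\eta2)\Psi_0(-w-\frac\eta2)=P^{2\eta}m(w)$, where
\begin{equation}
m(w)=2e^{-2\gamma_E\eta}\,\Gamma^2\Big(1+w-\frac\eta2\Big)\Gamma\Big(-w-\frac\eta2\Big)\Gamma\Big(1-w-\frac\eta2\Big).
\end{equation}
Barnes' first lemma gives
\begin{equation}\label{R}
R(\eta)\equiv\int\frac{dw}{2\pi i}\,m(w)=e^{-2\gamma_E\eta}\,\frac{\Gamma^3(1-\eta)\,\Gamma(2-\eta)}{\Gamma(2-2\eta)}=\exp\Big[\eta+\frac32\eta^2+\dots\Big].
\end{equation}
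Apart from the $\chi$ term in (\ref{solPsi}), there are three corrections at NNLL order.

The first is the collinear matching term. By a shift of the contour, $\partial_\sigma$ acting on either factor is equivalent to $-\partial_\eta$. The two factors together give $2a_cC_F[R''-(1+3\zeta_2)R]$.

The second comes from the ${\cal L}$ terms in (\ref{S1}). At $\delta'=0$, (\ref{MB}) is proportional to $e^{-\gamma_E\delta}R(\eta-\delta)/\Gamma(2+\delta)$. Applying $-2\partial_\delta^2-\partial_\delta$ at $\delta=0$ gives $a_sC_F[-2R''-3R'+(2\zeta_2-3)R]$.

The third comes from the remaining terms in (\ref{S1}), together with the factors $e^{a_sC_Fg(\pm w)}$ that convert $\hat\Psi$ back to $\Psi$. Differentiating ${\cal W}$ with respect to $\delta'$ and writing $A=H_w+H_{-w}-2$, these insert
\begin{equation}\label{miracle}
A^2+\psi'(1+w)+\psi'(1-w)-4\psi'(2)+A+4+g(w)+g(-w)=10+2\zeta_2 .
\end{equation}
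The equality follows from $H_w-H_{-w}=1/w-\pi\cot\pi w$ and its derivative. The contribution is therefore $a_sC_F(10+2\zeta_2)R$.

We now include the solutions of (\ref{RGHJ}) and the one-loop constants of $C_V^2$ and $\tilde j$ from \cite{BNP}. The final result is
\begin{equation}\label{NNLL}
\boxed{\;\G_N=\frac{F_0}{N}\Big[1+a_hC_F(2\zeta_2-16)+a_jC_F(7-4\zeta_2)\Big]\,e^{E}\,{\cal R}\;}
\end{equation}
with
\begin{align}
E&=-\int_{P^2}^{Q^2}\frac{dk^2}{k^2}\int_{k^2/\Nb}^{k^2}\dm\,\Gc-\int_{\mu_s^2}^{\mu_h^2}\dm\,\gamma^V+\int_{\mu_s^2}^{\mu_j^2}\dm\,\gamma^J+\int_{\mu_s^2}^{\mu_c^2}\dm\,\gamma^W,\label{E}\\
{\cal R}&=R+a_cC_F\big[2R''-(2+6\zeta_2)R\big]+a_sC_F\big[-2R''-3R'+(7+4\zeta_2)R\big]+\delta R,\label{calR}\\
\delta R&=-\beta_0C_F\int_{\mu_s^2}^{\mu_c^2}\dm\,a^2\int\frac{dw}{2\pi i}\,m(w)\Big[\chi\Big(w-\frac{\eta_\mu}{2}\Big)+\chi\Big(-w-\frac{\eta_\mu}{2}\Big)\Big].\label{dR}
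\end{align}
The double integral in $E$ is the sum of the three cusp logarithms from (\ref{RGHJ}) and (\ref{solPsi}), and it holds for either ordering of $\mu_j$ and $\mu_c$. With three-loop $\Gc$ and running coupling, and two-loop $\gamma^{V,J,W}$, the omitted terms are of relative order $a^2$ when $aL\sim aL_N\sim1$.

The result can be inverted as in \cite{BNP}. At next-to-leading logarithmic order and fixed matching scales, the $N$ dependence is $N^{-1}\Nb^{-\eta_j}$, with $\eta_j=\eta_{\mu_j}$. Choosing $\mu_j^2=W^2$ and $\mu_s^2=zP^2$, we find
\begin{equation}\label{xspace}
\G=F_0\,e^{E}\big|_{\Nb\to1/z}\;R(\eta)\,\frac{e^{-\gamma_E\eta_j}}{\Gamma(1+\eta_j)} .
\end{equation}

\subsection{Checks}

The first check is (\ref{miracle}). It relates our one-loop function (\ref{S1}) to the independently known two-loop kernel $h$. For $\beta_0=0$ it reduces (\ref{calR}) to $R(\eta-3aC_F)[1+aC_F(5-2\zeta_2)]$. The argument of $R$ is then the full twist-two anomalous dimension at large $N$, as one expects in a conformal theory.

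The second check uses the photon-to-quark splitting function, which was not an input. Comparing (\ref{fact}) with the twist-two expansion shows that $G_N=-\partial f/\partial\ln P^2$, where $f$ is the quark distribution in the photon in units of $\alpha N_ce_q^2/(2\pi N)$. It obeys
\begin{equation}
\frac{df}{d\ln\mu^2}=\gamma f+1+ak_1+a^2k_2+\dots,\qquad\gamma=\gamma^J-\gamma^V-\Gc L_N=a\gamma_0+a^2\gamma_1+\dots
\end{equation}
At $\mu=P$ we write $f=f_0+af_1+\dots$ and $G_N=1+aG_1+a^2G_2+\dots$, so that
\begin{equation}\label{Gk}
G_1=k_1+\gamma_0f_0,\qquad G_2=k_2+(\gamma_0+\beta_0)f_1+\gamma_1f_0 .
\end{equation}

Our solution at this scale is
\begin{equation}
G_N={\cal R}\,\exp\int_{\mu_s^2}^{\mu_c^2}\dm\Big[\gamma^J-\gamma^V+\gamma^W-\Gc\ln\frac{\mu^2}{\mu_s^2}\Big].
\end{equation}
At $\eta=0$ the weight $m(w)$ is odd, and its integral against an even function gives the value of that function at $w=0$. Hence $\delta R\simeq-8\zeta_2\beta_0C_Fa^2L_N$. Expanding, we find
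\begin{align}
G_1={}&C_F\big(-2L_N^2+7L_N+2-2\zeta_2\big),\nonumber\\
G_2={}&C_F^2\big[2L_N^4-14L_N^3+(\tfrac{89}{2}+4\zeta_2)L_N^2\big]+\beta_0C_F\big[-\tfrac23L_N^3+\tfrac72L_N^2-(4+4\zeta_2)L_N\big]\nonumber\\
&+\Gamma_1\big(L_N-\tfrac12L_N^2\big)+(\gamma_1^J-\gamma_1^V+\gamma_1^W)L_N+\dots
\end{align}
Here and below the dots stand for constants and for single logarithms with color factor $C_F^2$.

To find $f_0$ and $f_1$ we use the unrenormalized form of $G_N$ at $\mu=P$,
\begin{equation}
\Gamma(1+\eps)\Gamma(2-\eps)\Nb^\eps\Big\{1+aC_F\Big[\Nb^\eps\Big(-\frac4{\eps^2}+\frac7\eps-8-4\zeta_2\Big)+\frac4{\eps^2}-\frac4\eps+10+2\zeta_2\Big]\Big\}.
\end{equation}
The soft-collinear term is the integral of (\ref{Scusp})--(\ref{Smid}). The collinear term is fixed by the poles and by $G_1$. Omitted ${\cal O}(\eps)$ terms affect only the constant in $f_1$. We undo the $P^2$ derivative by dividing the tree and one-loop terms by $\eps$ and $2\eps$. Multiplying by $1-a\gamma_0/\eps$ and subtracting poles gives
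\begin{equation}
f_0=L_N-1,\qquad f_1=C_F\big[-\tfrac13L_N^3+\tfrac72L_N^2-(5+\zeta_2)L_N\big]+{\rm const}.
\end{equation}
We solve (\ref{Gk}) and transform to $x$ space. With $\ell_x=\ln(1-x)$,
\begin{align}
k_1={}&C_F\big(2\ell_x^2+5-4\zeta_2\big),\\
k_2={}&\tfrac23C_F^2\,\ell_x^4+\big(\tfrac13\beta_0C_F-C_F^2\big)\ell_x^3+\big[(14-4\zeta_2)C_F^2+\tfrac12\Gamma_1\big]\ell_x^2\nonumber\\
&-\big[\gamma_1^W+(1-2\zeta_2)\beta_0C_F\big]\ell_x+\dots
\end{align}
The first line is the $x\to1$ limit of the two-loop result \cite{GRV}, including the constant. For $C_A=0$, the product $2n_fk_2$ must give the abelian terms of the three-loop splitting function $P_{qg}^{(2)}$. We obtain
\begin{center}
\begin{tabular}{c|cccc}
&$\ell_x^4$&$\ell_x^3$&$\ell_x^2$&$\ell_x$\\\hline
$C_F^2n_f$&$4/3$&$-2$&$28-8\zeta_2$&not determined\\
$C_Fn_f^2$&$0$&$-4/9$&$-40/9$&$-188/27$
\end{tabular}
\end{center}
in agreement with \cite{VMV}. The last entry is sensitive to both $\gamma^W$ and $\delta R$.

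\section{Soft-collinear effects and the structure function}\label{sec:sc}

Integrating (\ref{defG}) gives the structure function at leading power,
\begin{equation}\label{FN}
F_N=\frac{F_0}{N}\,B_N+\int_{P^2}^{Q^2}\frac{dP'^2}{P'^2}\,\G_N(P'^2),
\end{equation}
where $B_N$ does not depend on $P^2$. To find it, we take $z\to0$ first, at fixed $\rho$. Both photons then attach to the hard subgraph. The amplitude is a hard kernel convoluted with a twist-two light-ray operator that creates the jet \cite{GDA}. All logarithms of $N$ come from the evolution of this operator between $\mu_h$ and $\mu_j$, which gives at most one per loop. Since this holds for every $\rho$, the order-$a^k$ term of $B_N$ has degree at most $k$ in $L_N$.

The terms of highest degree follow from one-loop evolution. For the charge factor $\sum e_q^4$ this evolution is diagonal in Gegenbauer polynomials, with eigenvalues $\frac12\Gc e_n$, where $e_n=H_n+H_{n+2}-\frac32$ \cite{ERBL}. We expand the kernel $1/(u+\rho)$ of (\ref{Born}) in these polynomials, which are orthogonal with the phase-space weight $u(1-u)$. With $\eta_h=\int_{\mu_j^2}^{\mu_h^2}\Gc\,d\ln\mu^2$, this gives
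\begin{equation}\label{Geg}
F_N=\frac{F_0}{N}\sum_{n=0}^\infty\frac{2n+3}{(n+1)(n+2)}\,c_n^2\,e^{-\eta_he_n},\qquad
c_n=2\int_0^1du\,\frac{u(1-u)}{u+\rho}\,C_n^{3/2}(1-2u).
\end{equation}
For $\rho\to0$ at fixed $n$ we have $c_n\to1$. At fixed $j=n\sqrt\rho$, the Bessel limit of the polynomials gives $c_n\to2jK_1(2j)$, and $e_n\to2\ln(ne^{\gamma_E})-\frac32$. The sum over $c_n^2-1$ is dominated by the second region and becomes an integral. For $0<\eta_h<1$ it equals
\begin{equation}\label{Bessel}
2\rho^{\eta_h}e^{(3/2-2\gamma_E)\eta_h}\int_0^\infty\frac{dj}{j^{1+2\eta_h}}\big[4j^2K_1^2(2j)-1\big]=-\rho^{\eta_h}e^{3\eta_h/2}\,\frac{R(\eta_h)}{\eta_h}.
\end{equation}
The $P^2$ derivative of this expression agrees with the terms $(aL_N)^k$ of (\ref{NNLL}) at fixed $L$. We have thus obtained the function $R$ a second time, without introducing soft-collinear fields. Setting $L=0$ gives
\begin{equation}\label{BN}
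B_N=\sum_{n=0}^\infty\frac{2n+3}{(n+1)(n+2)}\,e^{-\eta_he_n}-e^{3\eta_h/2}\,\frac{R(\eta_h)}{\eta_h}.
\end{equation}
The poles at $\eta_h=0$ cancel and leave $B_N=-2+{\cal O}(\eta_h)$, as in (\ref{Born}).

Equation (\ref{BN}) omits terms $a^kL_N^m$ with $m<k$. It also omits the charge factor $(\sum e_q^2)^2$, which arises from mixing with gluon operators and starts at $a^2L_N^2$. At order $a^k$, $F_N$ is a polynomial of degree $2k+1$ in $L$ and $L_N$. Equations (\ref{NNLL}), (\ref{FN}) and (\ref{BN}) therefore fix its terms of the three highest degrees for every $k$, and of the four highest degrees for $k\ge3$.

We can now say what the soft-collinear scale does. It does not cancel, since the coupling in $E$ and $\eta$ runs down to $\mu_s$. The condition for a perturbative prediction is therefore
\begin{equation}
zP^2=\frac{W^2P^2}{Q^2}\gg\LQ^2 ,
\end{equation}
which is stronger than $W^2,P^2\gg\LQ^2$. For the jet masses $W^2\sim Q\LQ$ studied in \cite{Pecjak}, it requires $P^2\gg Q\LQ$.

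When $zP^2\sim\LQ^2$, the matching steps of Section \ref{sec:SCET} are still perturbative, and (\ref{fact}) holds with a non-perturbative $S$. This is the situation imagined in \cite{Pecjak}, and it occurs in QCD. The matrix element (\ref{Sdef}) involves neither $Q$ nor $P$, so factorization is intact. The soft-collinear scale depends on $Q$ only through $z$, in agreement with \cite{BNP}.

The restriction $\eta<1$ has a different origin. At $\eta=1$ the Sudakov factor compensates the falloff of $\partial K/\partial P^2$ at large $\omega$, and power corrections in $\rho$ can no longer be neglected. For $n_f=3$ and one-loop running, $\eta=\frac{16}{27}\ln(a_s/a_c)$. The restriction is then $a_s/a_c<e^{27/16}\approx5.4$.

\section{Comparison with previous work}\label{sec:comparison}

\subsection{Diagrammatic and operator approaches}

The classic large-$x$ formulas \cite{Sterman,KM} resum the logarithms in the coefficient function. The moments of the virtual photon structure function were calculated in \cite{UW}, and to next-to-next-to-leading order in \cite{USU}. Those calculations sum powers of $aL$ at fixed $N$, and so already contain the double logarithms $(aLL_N)^k$. They treat the photon matrix elements at fixed order in $\alpha_s(P^2)$ and do not separate the scales $P^2$ and $P^2/N$. We are not aware of an earlier threshold resummation of these matrix elements.

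The three highest towers of logarithms in the off-diagonal splitting and coefficient functions were obtained in \cite{Vogt} from the $d$-dimensional structure of fixed-order results. Those quantities contain no target scale. The accuracy of (\ref{NNLL}) refers to the exponent, which is a stronger notion than a fixed number of towers.

The structure of the double integral in (\ref{E}) is familiar from the off-shell Sudakov form factor \cite{Kor}. Sums over large spin weighted by Bessel functions, as in (\ref{Bessel}), are familiar from conformal field theory \cite{AB}.

\subsection{SCET based approaches}

The mode structure and the general form of (\ref{schematic}) are due to \cite{Pecjak}. In that proposal the soft-collinear sector couples through gluons. For a colorless pointlike target it must contain a quark, and this brings the endpoint divergence of (\ref{Bornregions}). The hard and jet factors in (\ref{fact}) are those of \cite{BNP}. We add the factorization and calculation of the low-energy factor, which is left as an input there.

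The closest work is \cite{BSS}, which develops \cite{offdiag,thrust}. The division into two classes of regions in Section \ref{sec:SCET} follows these papers, and the convolution of two collinear functions with a soft-quark function has the same form as in \cite{BSS}. They treat partons in a nucleon, which is a different problem from ours, and resum leading logarithms. In our case the target virtuality allows the endpoint divergence to be removed by a derivative of the observable. Together with the one-loop function (\ref{S1}), this is what makes NNLL accuracy possible.

The collinear function and its kernel are taken from \cite{Wang,LiuN,BJM}. The transformation to $\Psi$ is a Mellin form of the dual space of \cite{dual}, and the removal of $g$ reflects the conformal structure of the kernel found in \cite{BJM}. A related factorization of the four-current correlator, in position space and with four null separations, is given in \cite{Chen}.

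\section{Conclusions}\label{sec:conclusions}

The hard, jet, collinear and soft-collinear scales of large-$x$ DIS can be separated completely when the target is a virtual photon. The $P^2$ derivative of the structure function obeys the all-order formula (\ref{fact}), which is free of endpoint divergences. We calculated its soft-collinear function at one loop and solved the evolution equations at NNLL order. The solution reproduces the large-$x$ limit of the two-loop photon-to-quark splitting function and the abelian three-loop logarithms that it determines.

The soft-collinear scale is physical for this target. It does not spoil factorization, but it ends the perturbative description at $W^2P^2/Q^2\sim\LQ^2$. Beyond the present work remain the subleading logarithms of the $P^2$-independent term $B_N$, and the two-loop low-energy functions and three-loop kernel needed for the next logarithmic order.

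\begin{thebibliography}{99}\small
\bibitem{Pecjak} B.~D.~Pecjak, hep-ph/0506269.
\bibitem{SCET} C.~W.~Bauer, D.~Pirjol and I.~W.~Stewart, hep-ph/0109045; M.~Beneke, A.~P.~Chapovsky, M.~Diehl and T.~Feldmann, hep-ph/0206152.
\bibitem{BHN} T.~Becher, R.~J.~Hill and M.~Neubert, hep-ph/0308122.
\bibitem{BNP} T.~Becher, M.~Neubert and B.~D.~Pecjak, hep-ph/0607228.
\bibitem{Sterman} G.~Sterman, Nucl.\ Phys.\ B281 (1987) 310; S.~Catani and L.~Trentadue, Nucl.\ Phys.\ B327 (1989) 323.
\bibitem{KM} G.~P.~Korchemsky and G.~Marchesini, Nucl.\ Phys.\ B406 (1993) 225.
\bibitem{BSS} M.~Beneke, M.~Schnubel and R.~Szafron, arXiv:2608.25502.
\bibitem{UW} T.~Uematsu and T.~F.~Walsh, Phys.\ Lett.\ B101 (1981) 263; Nucl.\ Phys.\ B199 (1982) 93.
\bibitem{regions} M.~Beneke and V.~A.~Smirnov, hep-ph/9711391.
\bibitem{thrust} M.~Beneke, M.~Garny, S.~Jaskiewicz, J.~Strohm, R.~Szafron, L.~Vernazza and J.~Wang, arXiv:2205.04479.
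\bibitem{Bgamma} E.~Lunghi, D.~Pirjol and D.~Wyler, hep-ph/0210091; S.~W.~Bosch, R.~J.~Hill, B.~O.~Lange and M.~Neubert, hep-ph/0301123.
\bibitem{Wang} Y.-M.~Wang, arXiv:1606.03080.
\bibitem{LN} B.~O.~Lange and M.~Neubert, hep-ph/0303082; V.~M.~Braun, D.~Yu.~Ivanov and G.~P.~Korchemsky, hep-ph/0309330.
\bibitem{LiuN} Z.~L.~Liu and M.~Neubert, arXiv:2003.03393.
\bibitem{BJM} V.~M.~Braun, Y.~Ji and A.~N.~Manashov, arXiv:1905.04498.
\bibitem{GRV} M.~Fontannaz and E.~Pilon, Phys.\ Rev.\ D45 (1992) 382; M.~Gl\"uck, E.~Reya and A.~Vogt, Phys.\ Rev.\ D45 (1992) 3986.
\bibitem{VMV} A.~Vogt, S.~Moch and J.~A.~M.~Vermaseren, hep-ph/0404111.
\bibitem{GDA} D.~M\"uller, D.~Robaschik, B.~Geyer, F.-M.~Dittes and J.~Ho\v rej\v si, Fortsch.\ Phys.\ 42 (1994) 101; M.~Diehl, T.~Gousset, B.~Pire and O.~Teryaev, hep-ph/9805380.
\bibitem{ERBL} A.~V.~Efremov and A.~V.~Radyushkin, Phys.\ Lett.\ B94 (1980) 245; G.~P.~Lepage and S.~J.~Brodsky, Phys.\ Rev.\ D22 (1980) 2157.
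\bibitem{USU} T.~Ueda, K.~Sasaki and T.~Uematsu, hep-ph/0703296.
\bibitem{Vogt} A.~Vogt, arXiv:1005.1606; A.~A.~Almasy, G.~Soar and A.~Vogt, arXiv:1012.3352.
\bibitem{Kor} G.~P.~Korchemsky, Phys.\ Lett.\ B220 (1989) 629.
\bibitem{AB} L.~F.~Alday and A.~Bissi, arXiv:1305.4604.
\bibitem{offdiag} M.~Beneke, M.~Garny, S.~Jaskiewicz, R.~Szafron, L.~Vernazza and J.~Wang, arXiv:2008.04943.
\bibitem{dual} G.~Bell, T.~Feldmann, Y.-M.~Wang and M.~W.~Y.~Yip, arXiv:1308.6114; V.~M.~Braun and A.~N.~Manashov, arXiv:1402.5822.
\bibitem{Chen} H.~Chen, P.~F.~Monni, Z.~Pang, G.~Vita and H.~X.~Zhu, arXiv:2510.07377.
\end{thebibliography}

\end{document}
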